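\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dBL}{d_{\mathrm{BL}}}
\newcommand{\Move}{\mathsf{Move}}
\newcommand{\Wait}{\mathsf{Wait}}
\newcommand{\Boost}{\mathsf{Boost}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Failure of the Mean Field Limit for Sub-Coulomb Forces}
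\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the mean field limit, without cut-off and from independent initial data, for Newtonian particles whose interaction satisfies $|\nabla^jK(x)|\le C_j|x|^{-\alpha-j}$ for all $j$. In every dimension $d\ge7$ we construct such a force with $\alpha=(d+1)/2$ for which the particle dynamics is almost surely global, while the empirical measure does not converge to the solution of the Vlasov equation. Duerinckx and Jabin have proved convergence for short times when $\alpha<(d+1)/2$. This exponent, which lies well below the Coulomb value $d-1$, is therefore the exact threshold for the class. The force that we construct is not odd.
\end{abstract}

\section{Introduction}

Collisionless kinetic theory rests on the principle that, in a large system with weak interactions, no single particle matters. Each one should feel only the average force produced by all the others. The purpose of this article is to find out how singular the interaction may be before this principle breaks down.

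At the microscopic level we have $N$ identical particles on the torus $\T^d=\R^d/\Z^d$, subject to \textit{Newton's equations}
\begin{equation}\label{newton}
\dot X_i=V_i,\qquad \dot V_i=\frac1{N-1}\sum_{j\ne i}K(X_i-X_j).
\end{equation}
Their initial states are drawn independently from a density $f_0$. The kinetic model expected to describe them is the \textit{Vlasov equation}
\begin{equation}\label{vlasov}
\partial_tf+v\cdot\nabla_xf+(K*\rho_f)\cdot\nabla_vf=0,\qquad \rho_f=\int_{\R^d}f\,dv,\qquad f|_{t=0}=f_0 .
\end{equation}
One says that the \textit{mean field limit} holds at time $t$ if the empirical measure
\[
\mu^N(t)=\frac1N\sum_{i=1}^N\delta_{(X_i(t),V_i(t))}
\]
converges to $f_t$ in probability. This is equivalent to propagation of chaos \cite[Proposition 2.2]{Szn}.

\paragraph{Singular forces}
For Lipschitz $K$ the limit was established by Neunzert--Wick \cite{NW}, Braun--Hepp \cite{BH} and Dobrushin \cite{Dob}. The standard setting for singular forces is the class used by Hauray--Jabin \cite{HJ}, consisting of the kernels that are $C^1$ away from the origin and satisfy
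\begin{equation}\label{Sa}\tag{$S^\alpha$}
|K(x)|\le C|x|^{-\alpha},\qquad |\nabla K(x)|\le C|x|^{-\alpha-1}.
\end{equation}
The Coulomb force has $\alpha=d-1$, and $K$ is integrable when $\alpha<d$. Hauray and Jabin obtained the limit for $\alpha<1$, and for all $\alpha<d-1$ if the force is cut off at a suitable $N$-dependent distance. It has remained an open problem to determine the exponents for which the cut-off can be removed.

All the progress of which we are aware is in the positive direction. In dimension three, Grass \cite{Grass} treated power laws with $\alpha\le4/3$, while Lazarovici--Pickl \cite{LP} and Feistl-Held--Pickl \cite{FP} treated the Coulomb force with small cut-offs. The duality method of Bresch--Duerinckx--Jabin \cite{BDJ} covers square integrable forces, and thus $\alpha<d/2$. Duerinckx--Jabin extended it to the planar Coulomb force \cite{DJ1}. Very recently, by a different method, they reached the range
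\[
\alpha<\frac{d+1}2
\]
in dimensions $d\ge6$ \cite{DJ2}. Finally, He--Lin \cite{HL1,HL2} proved the limit on a short time interval for the repulsive and attractive Coulomb forces in dimension three, for which $\alpha=2=(d+1)/2$.

\paragraph{The critical exponent}
The number $(d+1)/2$ has a simple meaning. A passage at distance $w$ changes the velocities of two particles by about $w^{1-\alpha}/N$. The closest passage in the whole system during a unit of time has $N^2w^{d-1}\sim1$. Thus $\alpha=(d+1)/2$ is the first exponent at which \textit{some} pair is strongly deflected. The same count shows that the \textit{fraction} of strongly deflected particles vanishes for every $\alpha<d$. It is therefore natural to regard $(d+1)/2$ as a limitation of the methods, and to expect the mean field limit to persist at least up to the Coulomb exponent.

We will show that this is false in the class \eqref{Sa}. For $d\ge7$, one strongly deflected pair can be enough to change the velocity of every particle by one unit.

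\paragraph{The mechanism}
A particle that moves independently of the others gives them a total impulse of order $\|K\|_{L^1}$ per unit time, however fast it travels. To deliver an impulse of order $N$ it has to locate them. We design the force so that a pair of particles does this, in the manner of Maxwell's demon.

The relative position of the pair is first drawn into a narrow cone, which we call the \textit{funnel}. There the uncertainty in its longitudinal energy is strongly damped. This is compatible with Liouville's theorem, because the lost volume passes into fast transverse oscillations. What remains of the energy error is a faithful measurement of the tidal field produced by the other particles. The even part of $K$ accelerates the pair as a whole, and lets us turn this measurement into any prescribed displacement. Successive scales of the force then act as the successive lines of a program. Ours makes the pair scan the torus, approach each particle that it detects, and push it.

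Building a machine inside an evolution equation in order to obtain a counterexample is an idea that we take from Tao \cite{Tao}. The use of measurement and feedback to get around Liouville's theorem is familiar from stochastic cooling \cite{vdM}. No result from these works is needed below.

\section{Structure of the paper and main results}

We fix our notation in Section~\ref{sec:prelim}, state the counterexample in Section~\ref{sec:main}, and deduce the exact threshold in Section~\ref{sec:threshold}. The funnel is constructed and analysed in Section~\ref{sec:funnel}. In Section~\ref{sec:program} we show that a pair in the funnel can be made to follow any finite list of instructions. Section~\ref{sec:scale} applies this to the $N$-particle system for one value of $N$, and Section~\ref{sec:proof} superposes infinitely many such constructions.

\subsection{Preliminary definitions}\label{sec:prelim}

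\paragraph{Maxwellians:}
For $u\in\R^d$ let $\cM_u(x,v)=(2\pi)^{-d/2}e^{-|v-u|^2/2}$, a probability density on $\T^d\times\R^d$. For $K\in L^1(\T^d)$ we write $\langle K\rangle=\int_{\T^d}K$. Then $f_t=\cM_{t\langle K\rangle}$ solves \eqref{vlasov} with $f_0=\cM_0$. Unless stated otherwise, probabilities refer to the initial law $\cM_0^{\otimes N}$.

\paragraph{Distance:}
We compare probability measures using the bounded Lipschitz distance
\[
\dBL(\mu,\nu)=\sup\Big\{\int\phi\,d(\mu-\nu):\ |\phi|\le1,\ \mathrm{Lip}\,\phi\le1\Big\},
\]
which metrises weak convergence.

\paragraph{Notation:}
A neighbourhood of $0\in\T^d$ is identified with a subset of $\R^d$. We write $|x|$ for the distance to the origin and $B_r$ for the ball of radius $r$ about it. The coordinate vectors are $\ee_1,\dots,\ee_d$, and $\one=(1,\dots,1)$. Constants denoted by $c,C$ may change from line to line.

\subsection{Failure of the mean field limit}\label{sec:main}

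From now on we assume that
\begin{equation}\label{alpha}
d\ge6,\qquad \frac{d+1}2\le\alpha<d,\qquad \alpha>3+\frac4{d-1}.
\end{equation}
For $d\ge7$ this allows $\alpha=(d+1)/2$. For $d=6$ it allows $19/5<\alpha<6$.

\begin{thm}[Failure of the mean field limit]\label{thm:main}
Assume \eqref{alpha}. There exist a force $K\in C^\infty(\T^d\setminus\{0\};\R^d)$ satisfying
\begin{equation}\label{symbol}
|\nabla^jK(x)|\le C_j|x|^{-\alpha-j}\qquad\text{for all }j\ge0,
\end{equation}
a constant $c>0$ and a sequence $N_k\to\infty$ such that the following hold.
\begin{enumerate}[(i)]
\item For every $N\ge2$, almost surely, \eqref{newton} has a unique global solution without collisions.
\item For every $t\in(0,1]$ and $\e>0$,
\begin{align*}
\liminf_{k\to\infty}\ \PP\big(\dBL(\mu^{N_k}(t),\cM_{t\langle K\rangle})\le\e\big)&\ge\tfrac34,\\
\liminf_{k\to\infty}\ \PP\big(\dBL(\mu^{N_k}(t),\cM_{t\langle K\rangle+\ee_1})\le\e\big)&\ge ct.
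\end{align*}
\end{enumerate}
In particular, for no $t\in(0,1]$ does $\mu^N(t)$ converge in probability to a deterministic measure.
\end{thm}

\subsection{The exact threshold}\label{sec:threshold}

We recall the following part of \cite[Theorem 1.1 and Corollary 1.2]{DJ2}. It plays no role in the proof of Theorem~\ref{thm:main}.

\begin{thm}[Duerinckx--Jabin]\label{thm:DJ}
Let $d\ge6$ and $K\in W^{1,2d/(d+3)}(\T^d)$. Let $f>0$ be a smooth solution of \eqref{vlasov} on $[0,T_0]$ such that, for some $c,C>0$ and all $j\le d+5$,
\[
|\nabla_{x,v}^jf|\le Ce^{-c|v|^2},\qquad |\nabla^j_{x,v}\nabla_v\log f|\le C(1+|v|).
\]
Let $F_N$ be a bounded renormalised solution of the Liouville equation for \eqref{newton} with datum $f_0^{\otimes N}$. Then there is $t_*>0$ such that, for $t\le t_*$ and $k\ge1$, the $k$-particle marginal of $F_N(t)$ converges to $f_t^{\otimes k}$ in total variation.
\end{thm}

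A kernel satisfying \eqref{Sa} with an exponent smaller than $(d+1)/2$ belongs to $W^{1,2d/(d+3)}$, and the Maxwellian solution satisfies the hypotheses above. Since the classes \eqref{Sa} increase with $\alpha$, we obtain:

\begin{cor}[Exact threshold]\label{cor}
Let $d\ge7$ and $0<\alpha<d$. The mean field limit holds for short times, for all kernels satisfying \eqref{Sa} and all solutions $f$ as in Theorem~\ref{thm:DJ}, if and only if $\alpha<(d+1)/2$.
\end{cor}

\begin{remark}
Neither \eqref{Sa} nor Theorem~\ref{thm:DJ} requires $K$ to be odd, and our construction uses this freedom in an essential way. We do not decide the question for odd kernels in \eqref{Sa}, such as the Riesz forces, or for $d\le5$. Theorem~\ref{thm:main} shows that for $d\ge7$ a proof of the limit with $\alpha\ge(d+1)/2$ must use more about the force than the size of its derivatives.
\end{remark}

\section{Estimates on the funnel}\label{sec:funnel}

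In this section $y=(y_1,z)\in\R\times\R^{d-1}$ is the relative position of two particles. It will travel towards the origin along the negative $y_1$ axis.

\subsection{Construction}

By \eqref{alpha} we may fix $\beta$ and $\kappa$ with
\[
3+\frac4{d-1}<\beta<\alpha,\qquad \frac{2}{d-1}<\frac{\kappa}{\log4}<\frac{\beta-3}2 .
\]
Choose $\phi_1,\dots,\phi_{d-1}\in C_c^\infty((-4,-2))$ with disjoint supports and $\int\phi_i^2=\kappa$. For a large number $n_0$, define $a,Z:(-\infty,0)\to\R^{d-1}$ by
\[
a_i(s)=-Z_i(s)=\frac{\phi_i(s)\sin(n_0s)}{n_0}\ \text{ on }[-4,-1],\qquad a(4s)=a(s),\qquad Z(4s)=4Z(s).
\]
Both functions vanish on the intervals $J_\e=[-2\e,-\e]$, $\e\in4^{\Z}$, which we call \textit{slots}. A prime will denote $d/ds$. Set
\[
\nu=(1,a),\qquad g=1-a'\cdot z,\qquad \gamma=\frac{2a''\cdot z}{g}.
\]
Let $g_0,\gamma_0$ be the values of $g,\gamma$ at $z=Z(s)$, and put $b_i=-2a_i'Z_i'/g_0$.

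Since $|s||a'|$ is bounded uniformly in $n_0$, we can fix $c_0\in(0,1/4]$ with $c_0|s||a'|\le1/2$. As $n_0\to\infty$ we have $g_0\to1$ uniformly and $\int_{-4}^{-1}b_i\to\kappa$. We fix $n_0$ so large that $|a|\le1$, $|Z|\le c_0|s|/4$ and
\begin{equation}\label{rates}
\frac{2\log4}{d-1}<\int_{-4}^{-1}b_i\,ds<\frac{\beta-3}2\log4 .
\end{equation}
The identity $\gamma_0=-2(\log g_0)'+\sum_ib_i$ then gives
\begin{equation}\label{friction}
\int_{-4}^{-1}\gamma_0\,ds>2\log4 .
\end{equation}

On the cone $|z|\le c_0|s|$ we have $\frac12\le g\le\frac32$. The formula
\[
y=(s-a(s)\cdot z,\ z)
\]
therefore defines coordinates $(s,z)$ there. They commute with dilation by $4$, and $\frac34|s|\le|y|\le\frac43|s|$. Their range lies in
\[
\cC=\{y_1<0,\ |z|\le|y_1|/2\}.
\]
The level sets of $s$ lie in the hyperplanes $\nu(s)\cdot y=s$. Their flatness is the reason for the following identity, which generalises the balance of angular momentum.

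\begin{lem}\label{lem:identity}
Along a $C^2$ curve with $\dot s>0$, the quantity $p=g^2\dot s$ satisfies
\[
(p^2)'=-\gamma p^2+2g^3\,\nu\cdot\ddot y .
\]
\end{lem}

\begin{proof}
We have $\nu\cdot\dot y=g\dot s$, so $p=g\,\nu\cdot\dot y$. Moreover
\[
\frac{d}{dt}(\nu\cdot\dot y)=\dot s\,a'\cdot\dot z+\nu\cdot\ddot y,\qquad \dot g=-\dot s\,a''\cdot z-a'\cdot\dot z .
\]
The terms containing $\dot z$ cancel in $\dot p$, leaving $\dot p=g\,\nu\cdot\ddot y-g\dot s^2a''\cdot z$. It remains to note that $(p^2)'=2g^2\dot p$.
\end{proof}

Let $\Omega>0$ be a smooth function on $(-\infty,0)$, constant on each slot, with $\Omega(4s)=4^{-(\beta+1)/2}\Omega(s)$. Given a small $w\in4^{\Z}$, set $\omega=\omega_0w^{(\beta-1)/2}\Omega$, where $\omega_0$ is a large constant chosen below. Thus
\begin{equation}\label{omega}
\omega(s)|s|\ge c\,\omega_0\,(w/|s|)^{(\beta-1)/2}.
\end{equation}
Define a field $G=(G_1,G_\perp)$ by
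\[
G_\perp=-\omega^2(z-Z),\qquad \nu\cdot G=\frac{\gamma}{2g^3}.
\]
Let $\chi$ be a smooth function of $z/|s|$, equal to $1$ for $|z|\le c_0|s|/2$ and supported in $|z|<c_0|s|$. Let $\chi_0$ be smooth, with $\chi_0=0$ on $(-\infty,-2]$ and $\chi_0=1$ on $[-1,0)$. The \textit{funnel} is
\[
G^w=\chi_0(s/w)\,\chi\,G,
\]
extended by zero. It vanishes outside $\cC\cap B_{3w}$, and by scaling
\begin{equation}\label{Gbound}
|\nabla^jG^w(y)|\le C_j\,w^{\beta-1}|y|^{-\beta-j},
\end{equation}
with $C_j$ independent of $w$.

\subsection{Stability}

The nominal speed along the funnel is $p=1$. We will need to lower it in some slots. A \textit{speed profile} is a smooth function $v:(-\infty,0)\to(0,1]$ such that $v-1$ is supported in the interiors of finitely many slots, called \textit{active}. We allow $v\equiv1$ on an active slot. We study the equation
\begin{equation}\label{rel}
\ddot y=G^w(y)+\chi\,vv'\,\ee_1+T(t)y,
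\end{equation}
in which the matrix $T$ represents a tidal field. The \textit{energy defect} is $h=p^2-v^2$.

\begin{prop}[Descent]\label{prop:descent}
There are constants $\omega_0,C_0\ge1$, $\Gamma>2$, $\delta_0\in(0,\frac1{10})$ and a non-zero linear form $\cL$ on $d\times d$ matrices, of norm at most $C_0$, all depending only on $d$ and $\alpha$, with the following property.

Given $w$ and $B\ge1$, there is $\e_0>0$ such that the statements below hold whenever each active slot $J_\e$ satisfies $\e\le\e_0$ and $v^2\ge2C_0B\e^2$ on $J_\e$. Let $y$ solve \eqref{rel} with
\begin{gather}
|y(t_0)+4w\ee_1|\le2\delta_0w,\qquad|\dot y(t_0)-\ee_1|\le2\delta_0,\label{entry}\\
|T|\le B,\qquad |y|\,|Ty|\le\delta_0 .\label{small}
\end{gather}
\begin{enumerate}[(i)]
\item The solution stays in $\cC\cap B_{5w}$ and reaches $s=-w$ before time $t_0+4w$. From then on $\chi=1$, $s$ increases to $0$, and $\dot s\ge1/C_0$ outside the active slots.
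\item In an active slot $J_\e$ we have $\dot s^2=v^2+h$, with $|h|\le C_0B\e^2$ and $|h'|\le C_0B\e$.
\item For $L\ge2$ and any matrix $T_*$ with $|T_*|\le B$, the defect at the entrance of $J_\e$ satisfies
\[
\big|\e^{-2}h(-2\e)-\cL(T_*)\big|\le C_0\big(\sup|T-T_*|+BL^{2-\Gamma}\big)+o(1).
\]
The supremum is over the times at which $-L\e\le s\le-2\e$. The last term tends to zero as $\e\to0$, at a rate depending only on $w,B,L$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $R=Ty$, $q=1/\dot s$, $\xi=z-Z$ and $\pi=\dot z-Z'/g_0^2$. We measure the transverse oscillations by
\[
\zeta_i=\omega^{1/2}\xi_i+\mathrm i\,\omega^{-1/2}\pi_i,\qquad
u_i=\frac{|\zeta_i+\mu_i\bar\zeta_i|}{\omega^{1/2}|s|},\qquad u=\sum_iu_i,
\]
where
\[
\mu_i=\frac{\mathrm i\,k_i}{2g_0^2\,\omega},\qquad k_i=\frac{\omega'}{2\omega}+\frac{b_i}2 .
\]
The correction $\mu_i$ is the usual first step of averaging. For $s\ge-w$ and $\omega_0$ large, \eqref{omega} gives $|\mu_i|+|s\mu_i'|\le C/(\omega|s|)\le1/2$. In particular $|\xi|\le Cu|s|$.

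In Steps 1 and 2 we start at $s=-w$ and work as long as
\begin{equation}\label{boot}
u\le\delta_*,\qquad|h|\le\min\{\delta_*,v^2/2\},
\end{equation}
for a small constant $\delta_*$. Then $\chi=1$ and $\dot s>0$. The constants $C$ and $\delta_*$ in these two steps do not depend on $\omega_0$, $w$ or $B$.

\smallskip\noindent\textit{Step 1: the defect.}
In the slots we have $\gamma=0$ and $g=1$, and elsewhere $v=1$. Lemma~\ref{lem:identity} and the definition of $G$ therefore give the exact equation
\begin{equation}\label{heq}
h'=-\gamma h+2g^3\,\nu\cdot R .
\end{equation}
We have $|\gamma-\gamma_0|\le Cu/|s|$, and the measure $\gamma_0\,ds$ is invariant under dilation by $4$. By \eqref{friction}, if $\delta_*$ is small there is $\Gamma>2$ such that
\begin{equation}\label{damp}
\exp\Big(-\int_{r}^s\gamma\Big)\le C|s/r|^\Gamma\qquad(r<s<0),
\end{equation}
and the same holds for $\gamma_0$. Using \eqref{small}, we obtain
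\begin{equation}\label{hbound}
|h(s)|\le C|s/w|^\Gamma|h(-w)|+C\min\{\delta_0,Bs^2\}.
\end{equation}

\noindent\textit{Step 2: the transverse modes.}
Directly from the definitions,
\[
\xi'=q\pi+\Big(\frac q{g_0^2}-1\Big)Z',\qquad \pi'=-q\omega^2\xi+qR_\perp-\Big(\frac{Z'}{g_0^2}\Big)'.
\]
Outside the active slots $q=g^2/\sqrt{1+h}$, and so
\begin{equation}\label{qexp}
\frac q{g_0^2}-1=-\frac{2a'\cdot\xi}{g_0}+O(u^2+|h|).
\end{equation}
Inside an active slot \eqref{qexp} is not needed, because $Z'=0$ and $k_i=0$ there. We also have $q|R|\le C/|s|$ everywhere. Outside the active slots this follows from \eqref{small}. Inside them $q\le1/\e$, so that $q|R|\le CB\le1/|s|$ if $\e_0$ is small. Since the $a_i$ have disjoint supports, we conclude that
\[
\xi_i'=q\pi_i+b_i\xi_i+O(u^2+|h|),\qquad\pi_i'=-q\omega^2\xi_i+O(1/|s|).
\]
Equivalently,
\[
\zeta_i'=\Big(\frac{b_i}2-\mathrm iq\omega\Big)\zeta_i+k_i\bar\zeta_i+\mathcal E_i,\qquad
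|\mathcal E_i|\le C\omega^{1/2}\Big(u^2+|h|+\frac1{\omega|s|}\Big).
\]
For $\tilde\zeta_i=\zeta_i+\mu_i\bar\zeta_i$ this becomes
\[
\tilde\zeta_i'=\Big(\frac{b_i}2-\mathrm iq\omega\Big)\tilde\zeta_i
+k_i\Big(1-\frac q{g_0^2}\Big)\bar\zeta_i+\mu_ik_i\zeta_i+\mu_i'\bar\zeta_i+\mathcal E_i+\mu_i\bar{\mathcal E}_i .
\]
By \eqref{qexp}, every term after the first obeys the same bound as $\mathcal E_i$. Hence, for almost every $s$,
\[
u_i'\le\Big(\frac{b_i}2-\big(\log(\omega^{1/2}|s|)\big)'\Big)u_i+\frac C{|s|}\Big(\delta_*u+|h|+\frac1{\omega|s|}\Big).
\]
The integral of the first coefficient over any interval $[4s,s]$ equals $\frac12\int_{-4}^{-1}b_i-\frac{\beta-3}4\log4$, which is negative by \eqref{rates}. After multiplying each $u_i$ by a positive function invariant under $s\mapsto4s$, we may replace this coefficient by $-2c_1/|s|$ for some $c_1>0$. We sum over $i$ and absorb the term $\delta_*u$ by taking $\delta_*$ small. This gives
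\begin{equation}\label{ubound}
u(s)\le C|s/w|^{c_1}u(-w)+C\int_{-w}^s|s/r|^{c_1}\Big(|h(r)|+\frac1{\omega(r)|r|}\Big)\frac{dr}{|r|}.
\end{equation}

\noindent\textit{Step 3: closing the estimates.}
Choose $\delta_1$ much smaller than $\delta_*$, and then $\omega_0\ge1/\delta_1$. When $T=0$, the uniform motion $y=(t-t_0-4w)\ee_1$ solves \eqref{rel} until it reaches $s=-w$. We rescale lengths and times by $w$ and use continuous dependence on the data and on $R$. If $\delta_0\le\delta_1$ is small enough, then under \eqref{entry} and \eqref{small} the solution stays close to this motion, and arrives at $s=-w$ with $u,|h|\le\delta_1$.

Now \eqref{hbound} and \eqref{ubound} give $u,|h|\le C\delta_1\le\delta_*/2$. Because $\Gamma>2$, \eqref{hbound} also gives $|h|\le CBs^2$ once $|s|$ is small in terms of $w$. For $C_0$ large and $\e_0$ small, it follows that $|h|\le\frac12C_0B\e^2\le v^2/4$ in the active slots. Thus \eqref{boot} never fails. This proves (i) and, with \eqref{heq}, also (ii). Moreover \eqref{ubound} and \eqref{omega} show that $u(s)\to0$ as $s\to0$, at a rate depending only on $w$ and $B$.

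\smallskip\noindent\textit{Step 4: the measurement.}
Let $y_0(s)=(s-a\cdot Z,Z)$ and define
\[
\cL(T_*)=\int_{-\infty}^{-2}\exp\Big(-\int_r^{-2}\gamma_0\Big)\,2g_0^3(r)\,\nu(r)\cdot T_*y_0(r)\,dr .
\]
By \eqref{damp} the integral converges, and the part with $r<-L$ is $O(|T_*|L^{2-\Gamma})$. Since $\nu(r)\cdot y_0(r)=r<0$, we have $\cL(\mathrm{Id})<0$. In particular $\cL\neq0$.

Solve \eqref{heq} on $[-L\e,-2\e]$ by Duhamel's formula. For small $\e$, the initial value contributes $O(BL^{2-\Gamma}\e^2)$. Replacing $T$ by $T_*$ costs $O(\e^2\sup|T-T_*|)$. Replacing $z$ by $Z(s)$ costs $o(\e^2)$, since $u\to0$. After the substitution $s=\e r$, what remains is $\e^2$ times the part of $\cL(T_*)$ with $r\ge-L$. This proves (iii).
\end{proof}

\section{Motion of a pair in an external field}\label{sec:program}

We now consider two particles with pair force $F$ in a given field $E$:
\begin{equation}\label{pair}
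\ddot X_1=F(X_1-X_2)+E(t,X_1),\qquad\ddot X_2=F(X_2-X_1)+E(t,X_2).
\end{equation}
We put $y=X_1-X_2$ and write $E(t,X_1)-E(t,X_2)=T(t)y$, where $T(t)=\int_0^1\nabla E(t,X_2+ry)\,dr$.

\begin{defi}[Programs]
A \emph{program} is a finite list of instructions of the following three kinds. In each case we say what it means to execute the instruction with accuracy $\delta$ during a time interval $[t',t'']$.
\begin{itemize}
\item $\Move(\theta)$, where $\theta:\R\to\R^d$ is continuous, and possibly constant. Define the \emph{reading} $\sigma=\cL(\nabla E(t',X_2(t')))$. Then $X_2$ stays within $\delta$ of the segment from $X_2(t')$ to $X_2(t')+\theta(\sigma)$, and finishes within $\delta$ of its endpoint. Moreover $t''-t'\le\delta$ and $|V_2(t'')-V_2(t')|\le\delta$.
\item $\Wait(\tau)$, where $\tau>0$. Here $|t''-t'-\tau|\le\delta$, and $\dot V_2=E(t,X_2)$ throughout.
\item $\Boost$. Here $t''-t'\le\delta$, $X_2$ stays within $\delta$ of $X_2(t')$, and $|V_2(t'')-V_2(t')-\ee_1|\le\delta$.
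\end{itemize}
\end{defi}

\begin{prop}[Execution]\label{prop:exec}
Fix $w$, $B\ge1$, $k\ge1$, $\delta\in(0,1)$ and a program of $n$ instructions. There is a smooth field $F$, vanishing near the origin and outside $\cC\cup(-\cC)$, and equal to $G^w$ outside $B_\delta$, such that
\begin{equation}\label{Fbound}
|\nabla^jF(y)|\le C_j\,w^{\beta-1}|y|^{-\beta-j}\qquad(j\le k),
\end{equation}
where $C_j$ depends only on $d,\alpha,j$, and such that the following holds.

Suppose that $|E|,|\nabla E|\le B$ and that $\nabla E$ is $B$-Lipschitz in $(t,x)$. Consider a solution of \eqref{pair} satisfying \eqref{entry}, \eqref{small} and $|V_2(t_0)|\le B$. Then there are times $t_0<t_1<\dots<t_{n+1}$ such that $F(y)=G^w(y)$ and $F(-y)=0$ on $[t_0,t_1]$, $0<|y|\le\delta$ on $[t_1,t_{n+1}]$, and the $l$th instruction is executed with accuracy $\delta$ during $[t_l,t_{l+1}]$.
\end{prop}

\begin{proof}
Each instruction will use finitely many active slots, in the order of the program. The $r$th active slot overall is $J_\e$ with $\e=4^{-mr}w$. The integer $m$ is chosen last, and $o(1)$ refers to $m\to\infty$, uniformly over the admissible fields and solutions. We cut $G^w$ off smoothly between $s=-\e$ and $s=-\e/4$, where $J_\e$ is the last active slot. Let $t_l$ be the time at which the first slot of the $l$th instruction is entered, and $t_{n+1}$ the time at which the last slot is left.

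In an active slot we use the variable $S=s/\e\in[-2,-1]$. We place two kinds of device in the interior of this interval, with disjoint supports.

A \textit{plateau} of length $\lambda$ and height $H\ge2C_0B$ is given by
\[
v^2=1-(1-\e^2H)\psi(S),
\]
where $0\le\psi\le1$ is a bump function and $\{\psi=1\}$ is an interval of length $\lambda$. It adds $\chi vv'\ee_1$ to $F$. Note that $v^2\ge\e^2H$. By Proposition~\ref{prop:descent}(ii) and dominated convergence, the time needed to cross the support of $\psi$ is
\begin{equation}\label{cross}
\int\frac{\e\,dS}{\sqrt{v^2+h}}=\int_{\{\psi=1\}}\frac{dS}{\sqrt{H+h/\e^2}}+o(1).
\end{equation}

A \textit{thrust} $W\in\R^d$ adds $A(y)+A(-y)$ to $F$, where $A=\e^{-1}\varphi(S)\chi W$ and $\varphi$ is a bump function of integral one. It acts equally on both particles, and so does not affect $y$. On its support $\dot s=1+O(B\e^2)$. Thus it changes $V_2$ by $W+o(1)$ in a time $o(1)$.

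With these definitions $y$ solves \eqref{rel} up to time $t_{n+1}$, so Proposition~\ref{prop:descent} applies. After $t_1$, the total time spent outside the plateaus is $o(1)$. Away from the thrusts $\dot V_2=E$. The $j$th derivatives of the added fields are $O(\e^{-1-j})$, with constants independent of $m$. Together with \eqref{Gbound}, this gives \eqref{Fbound} for large $m$.

We now realise the three instructions. By induction along the program, $|V_2|$ is bounded between instructions by a constant that depends only on $B$ and the program.

\smallskip\noindent\textit{Boost.} We use a single thrust $W=\ee_1$.

\smallskip\noindent\textit{Wait.} We use $n'$ slots, each with one plateau of length $1/2$ and height $H=(n'/2\tau)^2$. By \eqref{cross} the total time is $\tau(1+O(B/H))+o(1)$. It suffices to take $n'$ large.

\smallskip\noindent\textit{Move.} Fix $L$. For large $m$ the interval $[-L\e,-2\e)$ meets no active slot, and it is crossed in a time $O(L\e)$. On it we therefore have $T=\nabla E(t_l,X_2(t_l))+o(1)$. We apply Proposition~\ref{prop:descent}(iii), letting first $m$ and then $L$ tend to infinity, and find that
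\begin{equation}\label{read}
\e^{-2}h(-2\e)=\sigma+o(1),\qquad\sigma\in I:=[-C_0B,C_0B].
\end{equation}

The functions $\sigma\mapsto(H+\sigma)^{-1/2}$ with $H\ge2C_0B$ span a dense subspace of $C(I)$. Indeed, if a measure on $I$ annihilates them all, then an expansion in powers of $1/H$ shows that all its moments vanish. We may thus find vectors $P_1,\dots,P_{n'}$ and heights $H_1,\dots,H_{n'}$ with
\[
\sup_{\sigma\in I}\Big|\theta(\sigma)-\sum_{r=1}^{n'}\frac{P_r}{\sqrt{H_r+\sigma}}\Big|\le\frac\delta4 .
\]
We replace this list by $n''$ consecutive copies of itself, with each $P_r$ divided by $n''$. For large $n''$, all partial sums then lie within $\delta/2$ of the segment $[0,\theta(\sigma)]$.

For each term $(P_r,H_r)$ of the new list we place, in this order, a thrust $P_r/\lambda$, a plateau of length $\lambda$ and height $H_r$, and a thrust $-P_r/\lambda$. For small $\lambda$ all of these fit in an initial part of one slot, of $S$-length $O(\lambda)$. There $h/\e^2=\sigma+O(\lambda)+o(1)$, by \eqref{read} and the bound on $h'$. By \eqref{cross}, the $r$th group displaces $X_2$ by
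\[
\frac{P_r}{\sqrt{H_r+\sigma}}+O(\lambda)+o(1),
\]
along a path that is straight up to the same error. The total duration and the net change of $V_2$ are $O(\lambda)+o(1)$. We take $\lambda$ small, and finally $m$ large.
\end{proof}

\section{The particle system at a single scale}\label{sec:scale}

Given a small $w\in4^\Z$, we take
\begin{equation}\label{Nw}
N=\lfloor\varrho\,w^{-(d-1)/2}\rfloor,
\end{equation}
where $\varrho\in(0,1]$ is a constant fixed in Lemma~\ref{lem:ignite}. By \eqref{alpha},
\begin{equation}\label{scales}
Nw^{\alpha-1}\le1,\qquad N^{-1/2}\log N=o(w)\quad\text{as }w\to0.
\end{equation}
The aim of this section is the following result.

\begin{prop}[One scale]\label{prop:scale}
There are constants $c,C_j>0$, depending only on $d$ and $\alpha$, with the following property. Let $K^0\in C^\infty(\T^d;\R^d)$ vanish near the origin, and let $k\ge1$. For every sufficiently small $w\in4^\Z$ there is $K^1\in C_c^\infty(B_{3w}\setminus\{0\};\R^d)$ with
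\begin{equation}\label{K1}
|\nabla^jK^1(x)|\le C_j|x|^{-\alpha-j}\qquad(j\le k)
\end{equation}
such that, for the system \eqref{newton} with force $K^0+K^1$ and $N$ as in \eqref{Nw}, and for all $t\in[1/k,1]$,
\begin{align}
\PP\big(\dBL(\mu^N(t),\cM_{t\langle K^0\rangle})\le1/k\big)&\ge3/4-1/k,\label{quiet}\\
\PP\big(\dBL(\mu^N(t),\cM_{t\langle K^0\rangle+\ee_1})\le1/k\big)&\ge ct-1/k.\label{kicked}
\end{align}
\end{prop}

\subsection{Close encounters}

We compare the particles with the characteristics
\[
\bar X_i(t)=X_i(0)+tV_i(0)+\tfrac{t^2}2\langle K^0\rangle,\qquad\bar V_i=\dot{\bar X}_i .
\]
Let $\cR$ be the event that $\max_i|V_i(0)|\le\log N$, that $\dBL(\mu^N(0),\cM_0)\le1/(4k)$, and that
\[
\sup_{t\le1}\max_i\Big|\frac1{N-1}\sum_{j\ne i}K^0(\bar X_i-\bar X_j)-\langle K^0\rangle\Big|\le N^{-1/2}\log N .
\]
At each time the $\bar X_j$ are independent and uniformly distributed. Hoeffding's inequality at $N$ equally spaced times, Gaussian tails and the law of large numbers show that $\PP(\cR)\to1$. On $\cR$, the empirical measure of the $(\bar X_i,\bar V_i)$ stays within $1/(2k)$ of $\cM_{t\langle K^0\rangle}$ for $t\le1$.

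\begin{lem}[Comparison]\label{lem:compare}
Assume $\cR$. Let $\mathcal I$ contain all labels, or all but one. Suppose that the particles in $\mathcal I$ satisfy their equations in \eqref{newton} with force $K^0$ during $[t',t'']\subset[0,1]$. For $x_*,v_*\in\R^d$ put
\[
\Delta(t)=\max_{i\in\mathcal I}\big(|X_i-\bar X_i-x_*-tv_*|+|V_i-\bar V_i-v_*|\big).
\]
Then $\Delta\le C(\Delta(t')+N^{-1/2}\log N)$ on $[t',t'']$, where $C$ depends only on $K^0$.
\end{lem}

\begin{proof}
The common translation cancels in the differences $X_i-X_j$, and an omitted label changes each force by at most $C/N$. Hence $\dot\Delta\le C\Delta+CN^{-1/2}\log N$, and Gr\"onwall's lemma applies.
\end{proof}

We say that a pair $\{i,j\}$ \textit{meets} if $|\bar X_i-\bar X_j|\le10w$ at some time in $[0,1]$. An ordered pair $(i,j)$ is \textit{aimed at time $t_0$} if
\[
|V_j(0)|\le1,\qquad|V_i(0)-V_j(0)-\ee_1|\le\delta_0,\qquad(\bar X_i-\bar X_j)(t_0)\in\{y_1=-4w,\ |z|\le\delta_0w\}.
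\]
For $t\le1$, let $\cA_t$ be the event that some pair is aimed at a time $t_0\in[0,t/2]$ and that no other pair meets.

\begin{lem}\label{lem:ignite}
There are $\varrho,c>0$ such that, for small $w$, no pair meets with probability at least $3/4$, and $\PP(\cA_t)\ge ct$ for all $t\in(0,1]$.
\end{lem}

\begin{proof}
Given the velocities and one of the two positions, the probability that $\{i,j\}$ meets is at most $Cw^{d-1}(1+|V_i(0)-V_j(0)|)$. The expected number of meeting pairs is thus at most $C\varrho^2$, and we choose $\varrho$ to make this at most $1/4$.

For admissible velocities, the initial relative positions for which $(i,j)$ is aimed before time $t/2$ fill a cylinder of volume at least $ctw^{d-1}$. Conditionally on the states of such a pair, the expected number of other meeting pairs is at most $1/4+CNw^{d-1}\le1/2$. The events so obtained for different ordered pairs are disjoint. Hence $\PP(\cA_t)\ge cN(N-1)tw^{d-1}\ge ct$.
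\end{proof}

\subsection{Proof of Proposition~\ref{prop:scale}}

Suppose that $\cR$ holds and that no pair meets. By Lemma~\ref{lem:compare} and \eqref{scales}, all distances then remain larger than $9w$, so a force $K^1$ supported in $B_{3w}$ never acts. This proves \eqref{quiet}.

To prove \eqref{kicked} we work on $\cA_1\cap\cR$, and relabel the aimed pair as $(1,2)$. The particles $j\ge3$ will be called \textit{targets}. We fix $w$ small in terms of $K^0$ and $k$, and in particular so that $\PP(\cR)\ge1-1/(4k)$.

\paragraph{Step 1: capture of the pair.}
Consider first the system with force $K^0+(N-1)G^w$, and denote its solution by $(X_i^\circ,V_i^\circ)$. Since $t_0\le1/2$, we have $|\bar X_1-\bar X_2|\ge4w$ on $[0,t_0]$. By Lemma~\ref{lem:compare}, only $K^0$ acts until time $t_0$, and at that time $y=X_1^\circ-X_2^\circ$ satisfies \eqref{entry}.

After $t_0$, and as long as no other pair comes within distance $3w$, the vector $y$ solves \eqref{rel} with $v=1$ and $|T|\le\|\nabla K^0\|_\infty$. Thus \eqref{small} holds for small $w$, and Proposition~\ref{prop:descent} gives $|y|\le5w$. The particles $j\ge2$ feel only $K^0$, so they stay $9w$ apart by Lemma~\ref{lem:compare}. It follows that no other pair does come within distance $3w$, and that $y$ reaches the origin at a time $t_c\le t_0+Cw$.

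We take $X_2^\circ(t_c)$ as the origin of the torus. For $j\ge2$, let $x_j\in[0,1)^d$ represent $X_j^\circ(t_c)$. Thus $x_2=0$. These random points are $9w$ apart on the torus, and $|V_j^\circ|\le2\log N$ up to time $t_c$.

\paragraph{Step 2: the grid.}
Put $\eta=1/(16kdN^2)$. Let $M$ be a large integer, and set
\[
D=1/M,\qquad\ell=D^3 .
\]
For $M$ large, the following holds outside an event of probability $1/(4k)$:
\begin{equation}\label{gap}
\text{each coordinate of each }x_j-x_l\text{ is either }0\text{ or at distance more than }4ND\text{ from }\Z .
\end{equation}
Next, for any real number $r$, a uniformly chosen $\vartheta\in[\frac14,\frac34]$ satisfies $\operatorname{dist}(\vartheta+r,\Z)<\eta$ with probability at most $4\eta$. By Fubini's theorem there is a deterministic $\vartheta=\vartheta(M)\in[\frac14,\frac34]$ such that, outside an event of probability $1/(4k)$,
\begin{equation}\label{generic}
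\text{each coordinate of each }\vartheta\one+M(x_l-x_j)\text{ is at distance at least }\eta\text{ from }\Z .
\end{equation}
We assume \eqref{gap} and \eqref{generic} for all $j,l\ge2$. From now on $O(\cdot)$ and $o(\cdot)$ refer to $D\to0$, with $w$, $N$, $k$ and $K^0$ fixed.

\paragraph{Step 3: the force and the program.}
Choose a smooth vector field $\Psi$, compactly supported in the union of the cubes $i\ee_2+(0,1)^d$, $1\le i\le d$, such that
\begin{equation}\label{sensor}
\cL\big(\nabla\Psi(i\ee_2+r)\big)=2i+r\cdot\ee_i\qquad\text{for }r\in[\eta/2,1-\eta/2]^d .
\end{equation}
This is possible because $\cL\ne0$. Indeed, for some $l$ the expression $\cL(\nabla(\phi\,\ee_l))$ is a non-trivial directional derivative of the scalar $\phi$. On each cube we solve \eqref{sensor} with a polynomial $\phi$, and then cut off. Let $\Psi_0$ be a smooth function, equal to $1$ for $|x+\one|\le1/8$ and supported in $|x+\one|\le1/4$. Define
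\[
F_{\rm s}(x)=\kappa_1D^{-\alpha}\Psi(x/D),\qquad F_{\rm p}(x)=\kappa_1\ell^{-\alpha}\Psi_0(x/\ell)\,\ee_1,\qquad\tau=\frac{\ell^\alpha}{2\kappa_1}.
\]
The pair will sense the targets through $F_{\rm s}$ and push them through $F_{\rm p}$. We take $\kappa_1>0$, independent of $D$, so small that
\begin{equation}\label{sp}
N|\nabla^j(F_{\rm s}+F_{\rm p})(x)|\le|x|^{-\alpha-j}\qquad(j\le k).
\end{equation}
Both fields vanish on $\cC\cup(-\cC)$, so they play no part in the interaction between particles $1$ and $2$.

We normalise readings by $\hat\sigma=\sigma D^{\alpha+1}/\kappa_1$. For $1\le i\le d$, let $\theta_i$ be continuous, with
\[
\theta_i(\sigma)=\begin{cases}D(\vartheta+2i-\hat\sigma)\,\ee_i&\text{if }2i\le\hat\sigma\le2i+1,\\0&\text{if }\hat\sigma\notin[2i-\frac12,2i+\frac32].\end{cases}
\]
The \textit{routine} is the following list of instructions:
\begin{enumerate}[(a)]
\item for $i=1,\dots,d$ in turn: $\Move(iD\ee_2)$, $\Move(\theta_i)$, $\Move(-iD\ee_2)$;
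\item $\Move((\ell-D\vartheta)\one)$, $\Wait(\tau)$, $\Move((D\vartheta-\ell)\one)$.
\end{enumerate}
To describe the whole program we use a counter $\mathbf n\in\Z^d$, initially $0$. A \textit{step} is an instruction $\Move(\pm D\ee_i)$ outside the routine, and it changes the counter by $\pm\ee_i$. The program begins with $\Move(D\vartheta\one)$. It then proceeds by steps to each site of $\{-N,\dots,M-N-1\}^d$ in lexicographic order, and runs the routine once at each. Finally it returns by steps to $\mathbf n=0$, and ends with $\Boost$, $\Wait(2)$. Let $n$ be its length.

Let $\tilde G$ be a smooth field equal to $G^w$ outside $B_{\ell/4}$, and put
\begin{equation}\label{Edef}
E(t,x)=\sum_{j\ge3}\tilde F(x-X_j(t)),\qquad\tilde F=\frac{K^0}{N-1}+\tilde G+F_{\rm s}+F_{\rm p}.
\end{equation}
Choose $B\ge3\log N+2\|\tilde F\|_\infty$ such that $E$ satisfies the hypotheses of Proposition~\ref{prop:exec} whenever the targets have speed at most $3\log N$. Then choose $\delta$ with
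\begin{equation}\label{delta}
nB\delta\le D^{\alpha+1}.
\end{equation}
Let $F$ be the field given by Proposition~\ref{prop:exec}, and set
\[
K^1=(N-1)(F+F_{\rm s}+F_{\rm p}).
\]
On $B_{3w}$ we have $Nw^{\beta-1}|x|^{-\beta}\le CNw^{\alpha-1}|x|^{-\alpha}$. Hence \eqref{K1} follows from \eqref{Fbound}, \eqref{scales} and \eqref{sp}.

\paragraph{Step 4: the scan.}
The solution with force $K^0+K^1$ agrees with that of Step 1 until the time $t_1$ at which the program starts, and $t_c-t_1=O(\delta)$. After $t_1$ we follow it for as long as the following conditions hold:
\begin{quote}
$(*)$ The targets have speed at most $3\log N$, lie at distance at least $3w$ from one another, and lie at distance at least $\ell/4$ from particles $1$ and $2$. During each $\Wait$, $|V_2|\le3\log N$.
\end{quote}
The estimates below improve all of these conditions, so they persist up to time $1$. Under $(*)$ the pair solves \eqref{pair} with the field \eqref{Edef}. Condition \eqref{small} holds before $t_1$ by Step 1, and after $t_1$ because $B\delta^2\le\delta_0$. The program is therefore executed with accuracy $\delta$.

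The whole program, apart from the last $\Wait$, takes a time at most
\begin{equation}\label{duration}
M^d\tau+n\delta=O(D^{3\alpha-d}+D^{\alpha+1})=O(D^{\alpha+1})=o(D^4),
\end{equation}
since $2\alpha\ge d+1$ and $\alpha>3$. During this time each target stays within $o(D^4)$ of $x_j$. The total drift of $X_2$ during the waits, and the sum of the errors of execution, are also $o(D^4)$.

We say that the routine \textit{serves} the target $j$ if it starts with
\[
r_j:=(X_2-x_j)/D\in(0,1)^d\pmod{M\Z^d}.
\]
Let $l$ be the last target served, and $\mathbf n_l$ the site at which this happened. Before any service we put $l=2$ and $\mathbf n_2=0$. We claim that before and after each step and each routine,
\begin{equation}\label{invariant}
X_2=x_l+D(\mathbf n-\mathbf n_l+\vartheta\one)+o(D^4).
\end{equation}
This holds after the first instruction, which takes place far from every target. Assume \eqref{invariant} and, taking integer parts in each coordinate, put
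\[
\iota(j)=\mathbf n_l-\lfloor\vartheta\one+M(x_l-x_j)\rfloor .
\]
By \eqref{generic}, for every target we have
\begin{equation}\label{cell}
r_j\in\mathbf n-\iota(j)+[\eta,1-\eta]^d+o(D^3)\pmod{M\Z^d}.
\end{equation}
A move parallel to an axis from such a point stays at distance at least $\eta D/2$ from all targets. In particular this is true of the steps, which clearly preserve \eqref{invariant}. It remains to examine the routine.

Consider the reading in $\Move(\theta_i)$, taken at distance at least $\eta D/2$ from the targets. The field $K^0$ contributes $O(D^{\alpha+1})$ to $\hat\sigma$, the field $\tilde G$ contributes $O(D^{\alpha-\beta})=o(1)$ by \eqref{Gbound}, and $F_{\rm p}$ contributes nothing. At most one target contributes through $F_{\rm s}$.

\smallskip\noindent\textit{Case 1: no target is served.}
By \eqref{sensor} and \eqref{cell}, the $i$th reading $\hat\sigma$ is within $o(1)$ of $0$, or of an interval $[2i',2i'+1]$ with $i'\ne i$. Thus $\theta_i(\sigma)=0$ for every $i$, and \eqref{invariant} is preserved. For each $j$, some coordinate of the smallest representative of $r_j$ is at least $1$ or at most $-\eta/2$. Part (b) lowers this coordinate by at most $3/4$ and then restores it. The pair therefore stays at distance at least $\eta D/4$ from every target.

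\smallskip\noindent\textit{Case 2: the target $j$ is served.}
The other targets are at distance at least $8w$ throughout. The cubes $i\ee_2+(0,1)^d$ do not meet $\cC$, so $\tilde G$ does not contribute to the readings. By \eqref{sensor}, the $i$th reading is
\[
\hat\sigma=2i+r_j\cdot\ee_i+o(D^3),
\]
with $r_j$ evaluated just before $\Move(iD\ee_2)$. The $i$th group in (a) thus replaces the $i$th coordinate of $r_j$ by $\vartheta+o(D^3)$, and leaves the others unchanged up to $o(D^3)$. During (a) the distance to the target is at least $\eta D/4$. At its end $X_2=x_j+D\vartheta\one+o(D^4)$, which is \eqref{invariant} with $l=j$.

In (b) the pair travels along the diagonal to $x_j+\ell\one$, waits, and returns. Its distance to the target remains at least $\ell$. During the wait,
\begin{equation}\label{push}
X_j-X_1=-\ell\one+o(\ell),\qquad X_j-X_2=-\ell\one+o(\ell).
\end{equation}
This proves the claim.

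\smallskip
We next check that every target is served exactly once. By \eqref{cell}, the routine serves $j$ precisely when $\mathbf n\equiv\iota(j)$ modulo $M$. We have $|\iota(j)-Mx_j|_\infty\le|\mathbf n_l-Mx_l|_\infty+1$. Hence $|\iota(j)-Mx_j|_\infty\le N$ as long as fewer than $N$ services have taken place. Since \eqref{gap} gives $x_j\in[0,1-4ND]^d$, the vector $\iota(j)$ is one of the sites, and it is the only site in its class modulo $M$.

The map $\iota$ changes after each service. However, equal coordinates of the $x_j$ always give equal coordinates of the $\iota(j)$, while by \eqref{gap} distinct coordinates give distinct ones, in the same order. The $\iota(j)$ are therefore always in the same lexicographic order as the $x_j$. Moreover $\iota(l)=\mathbf n_l$. By induction, the targets are served once each, in the lexicographic order of the $x_j$.

\paragraph{Step 5: the velocities.}
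By \eqref{delta}, the total impulse received by a target during the instructions $\Move$ and $\Boost$ is $O(D^{\alpha+1})$. During a wait in which it is not being served, a target is at distance at least $\eta D/4$ from the pair, and feels a force $O(D^{-\alpha})$. By \eqref{duration}, these waits contribute $O(D)$ in total. During its own wait, \eqref{push} shows that it feels only $K^0$ and the force $2\kappa_1\ell^{-\alpha}\ee_1$ due to $F_{\rm p}$. By the choice of $\tau$, the resulting impulse is $\ee_1+O(D)$.

Particle $2$ feels a force $O(D^{-\alpha})$ during every wait, since $\tilde F$ vanishes near $\ell\one$. Its velocity therefore changes by $O(D)$ over the scan, and then by $\ee_1+O(D)$ in the $\Boost$. When the counter has returned to $0$, \eqref{invariant} gives $X_2=x_l-D\mathbf n_l+O(D)=O(D)$. Thus, at the time $t_n$ when the last $\Wait$ begins,
\[
X_j(t_n)=X_j^\circ(t_c)+O(D),\qquad V_j(t_n)=V_j^\circ(t_c)+\ee_1+O(D)\qquad\text{for all }j\ge2 .
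\]

We now fix $D$ so small that all the preceding estimates apply and these errors are less than $N^{-1/2}$. During the last $\Wait$ we have $|X_1-X_2|\le\delta$. As long as the particles $j\ge2$ stay $4w$ apart, they feel only $K^0$. Lemma~\ref{lem:compare}, with $v_*=\ee_1$ and $x_*=-t_c\ee_1$, then gives
\[
|X_j-\bar X_j-(t-t_c)\ee_1|+|V_j-\bar V_j-\ee_1|\le CN^{-1/2}\log N\qquad(j\ge2).
\]
No pair among these particles meets, so they in fact stay $9w$ apart. The estimate therefore holds up to time $1$.

Maxwellians are invariant under translations in $x$, and particle $1$ has mass $1/N$. We conclude that $\dBL(\mu^N(t),\cM_{t\langle K^0\rangle+\ee_1})\le1/k$ for $t_n\le t\le1$. On $\cA_t$ with $t\ge1/k$ we have $t_n\le t/2+Cw\le t$. The events that we discarded have total probability at most $3/(4k)$, so \eqref{kicked} follows from Lemma~\ref{lem:ignite}. \qed

\section{Failure of the mean field limit: proof of Theorem~\ref{thm:main}}\label{sec:proof}

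We begin with a remark. For a smooth force, the initial data that lead to $X_i=X_j$ at some time form a null set. Indeed, they are the image under the flow of the product of the time axis with a submanifold of codimension $d\ge2$. Consequently, for fixed $N$ and a bounded time interval, the probability that two particles come within distance $r$ tends to zero with $r$.

We construct smooth forces $K_k$, vanishing near the origin, and integers $N_k$, starting from $K_0=0$ and $N_0=2$. Given $K_{k-1}$ and $N_{k-1}$, choose $r_k\in(0,2^{-k})$, smaller than the previous radii, such that:
\begin{itemize}
\item $K_{k-1}=0$ on $B_{r_k}$;
\item for every $N\le N_{k-1}$, under the dynamics with force $K_{k-1}$, the probability that two particles come within distance $r_k$ before time $k$ is at most $2^{-k}$.
\end{itemize}
Apply Proposition~\ref{prop:scale} with $K^0=K_{k-1}$, taking $w$ so small that $3w<r_k$ and that the corresponding number of particles $N_k$ exceeds $N_{k-1}$. Set $K_k=K_{k-1}+K^1$, and let $K=\lim_kK_k$.

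The increments $K_k-K_{k-1}$ have disjoint supports, which accumulate only at the origin. Thus $K$ is smooth on $\T^d\setminus\{0\}$. For fixed $j$, the increments with $k\ge j$ satisfy \eqref{K1}, while the others are smooth and finite in number. This proves \eqref{symbol}.

Outside $B_{r_k}$ we have $K=K_{k-1}$. Hence, for $N\le N_{k-1}$ and with probability at least $1-2^{-k}$, the solution with force $K_{k-1}$ is also a collision-free solution with force $K$ on $[0,k]$. It is unique, because $K$ is locally Lipschitz away from the origin. Letting $k\to\infty$ gives (i).

In the same way, for $N=N_k$ the solutions with forces $K$ and $K_k$ agree on $[0,1]$ with probability at least $1-2^{-k-1}$. Since $\alpha<d$, we also have $\langle K_{k-1}\rangle\to\langle K\rangle$. Part (ii) now follows from \eqref{quiet} and \eqref{kicked}. \qed

\begin{thebibliography}{99}

\bibitem{BH} W.~Braun and K.~Hepp. The Vlasov dynamics and its fluctuations in the $1/N$ limit of interacting classical particles. \emph{Comm. Math. Phys.}, 56(2):101--113, 1977.

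\bibitem{BDJ} D.~Bresch, M.~Duerinckx, and P.-E. Jabin. A duality method for mean-field limits with singular interactions. arXiv:2402.04695.

\bibitem{Dob} R.~L. Dobrushin. Vlasov equations. \emph{Funktsional. Anal. i Prilozhen.}, 13(2):48--58, 1979.

\bibitem{DJ1} M.~Duerinckx and P.-E. Jabin. A duality method for mean-field limits with singular interactions: The 2D Vlasov--Poisson equation and fluctuations. Preprint, arXiv:2608.04104.

\bibitem{DJ2} M.~Duerinckx and P.-E. Jabin. Approximate Liouville flow method for mean field. Preprint, arXiv:2612.40996.

\bibitem{FP} M.~Feistl-Held and P.~Pickl. On the mean-field limit for the Vlasov--Poisson system. arXiv:2504.01471.

\bibitem{Grass} P.~Grass. Microscopic derivation of Vlasov equations with singular potentials. arXiv:2105.06509.

\bibitem{HJ} M.~Hauray and P.-E. Jabin. Particle approximation of Vlasov equations with singular forces: propagation of chaos. \emph{Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 48(4):891--940, 2015.

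\bibitem{HL1} Z.~He and Z.~Lin. The mean-field limit for the three-dimensional Coulomb system with independent initial data. Preprint, arXiv:2612.42283.

\bibitem{HL2} Z.~He and Z.~Lin. The Newtonian mean-field limit with independent initial data. Preprint, arXiv:2612.43694.

\bibitem{LP} D.~Lazarovici and P.~Pickl. A mean field limit for the Vlasov--Poisson system. \emph{Arch. Ration. Mech. Anal.}, 225(3):1201--1231, 2017.

\bibitem{NW} H.~Neunzert and J.~Wick. Die Approximation der L\"osung von Integro-Differentialgleichungen durch endliche Punktmengen. In \emph{Lecture Notes in Math.} 395, pages 275--290. Springer, 1974.

\bibitem{Szn} A.-S. Sznitman. Topics in propagation of chaos. In \emph{Lecture Notes in Math.} 1464, pages 165--251. Springer, 1991.

\bibitem{Tao} T.~Tao. Finite time blowup for an averaged three-dimensional Navier--Stokes equation. \emph{J. Amer. Math. Soc.}, 29(3):601--674, 2016.

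\bibitem{vdM} S.~van der Meer. Stochastic cooling and the accumulation of antiprotons. \emph{Rev. Mod. Phys.}, 57(3):689--697, 1985.

\end{thebibliography}
\end{document}
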